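\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\uS}{\underline{S}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\fin}{\hfill$\lozenge$}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the limit theorem for sample covariance
matrices with long memory and independent rows}}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
\textbf{Abstract}
\end{center}

Merlev\`ede and Peligrad identified the limiting eigenvalue distribution of a
sample covariance matrix whose observations are independent copies of a regular
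stationary sequence, assuming only second moments and no rate of decay of the
covariances. We give a short, self-contained proof of their theorem.

The dependence is handled by one variance computation, which shows that a
quadratic form in the sequence stays close to its conditional mean given the
remote past. The limiting equation then follows from a resolvent identity at
negative real points. The argument needs no blocks, no comparison with Gaussian
matrices and no earlier limit theorem for random matrices.

\section{Introduction and the main result}

The study of the spectrum of large sample covariance matrices goes back to
Mar\v{c}enko and Pastur (1967). Silverstein (1995) treated observations that are
linear images of vectors with i.i.d.\ entries. Bai and Zhou (2008) replaced this
structure by a variance bound for quadratic forms, assuming that the population
covariance matrices are bounded in norm. Neither result applies to a general long
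memory sequence in $\mathbb{L}^2$. Such a sequence need not be linear, its
quadratic forms may have infinite variance, and its covariance matrices may be
unbounded.

Merlev\`ede and Peligrad (2014) settled this case with Theorem \ref{main} below.
They embed the data in a symmetric matrix, cut each row into big and small
blocks, approximate the big blocks by martingale differences, and exchange these
for Gaussian vectors by Lindeberg's method. For the Gaussian matrix they combine
Silverstein's theorem, the Szeg\H{o}--Trotter theorem and a truncation of the
spectral density.

The closest work to ours is that of Yaskov, to whom the approach to this theorem
through quadratic forms is due. He showed that a weak law of large numbers for
quadratic forms allows one to pass to Gaussian observations (Yaskov (2014);
Lemma 3.4 in Yaskov (2015b)). He also proved such a law under the dependence
conditions of Merlev\`ede and Peligrad (Proposition 2.3 in Yaskov (2015b)). Both
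steps use Lindeberg's method, the second also uses Bernstein's blocks, and the
Gaussian case remains to be treated afterwards. Yaskov (2018) returns to this law
of large numbers and gives another derivation of Theorem \ref{main}. We know that
paper only from its abstract, so our comparison is with the earlier ones.

Our proof is shorter for two reasons. First, we center quadratic forms at their
conditional mean given the remote past. With this centering, the law of large
numbers passes directly to $\mathbb{L}^2$ limits, and an approximating sequence
need not inherit any hypothesis on second moments. We may therefore work with a
bounded sequence that is unpredictable beyond a fixed lag, for which a variance
bound takes a few lines (Theorem \ref{quad}). This replaces the blocks and the
Lindeberg expansion. Second, we derive the limiting equation for the original
matrix, at negative real points. There every denominator is positive and the
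equation is monotone in its unknown. The population covariance matrix is only
required to have norm $o(p)$, so the spectral density is never truncated.

The individual devices are classical. Subtracting a conditional expectation at a
fixed lag goes back to Gordin (1969), and our covariance estimate is of the kind
used for mixingales; see Andrews (1988). The leave-one-out identity, the test
matrix in Step 3 and the uniqueness argument in Step 5 follow Silverstein and Bai
(1995) and Bai and Zhou (2008). A short resolvent proof for isotropic observations
is in Yaskov (2015a), and negative real points are used in Yaskov (2015b). What we
contribute is the proof of Theorem \ref{quad} and the way these devices are put
together. We do not reprove the nonstationary results of the papers above.

\medskip

We now fix the notation. For a vector, $|\cdot|$ is the Euclidean norm. For a
matrix, $\|\cdot\|$ is the operator norm. For a random variable, $\|\cdot\|_2$ is
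the $\mathbb{L}^2$ norm. We write $F^A$ for the empirical distribution of the
eigenvalues of a symmetric matrix $A$, and $d$ for the L\'evy distance, which
metrizes weak convergence. The Stieltjes transform of a finite measure $F$ on
$[0,\infty)$ is $S(z)=\int(s-z)^{-1}dF(s)$. It is holomorphic on the connected set
$D=\mathbb{C}\setminus[0,\infty)$ and determines $F$. The open upper half-plane is
denoted by $\mathbb{C}^+$.

Let $(X_k)_{k\in\mathbb{Z}}$ be a strictly stationary sequence of centered real
random variables in $\mathbb{L}^2$. Put $r_k=\E(X_0X_k)$,
$\G_k=\sigma(X_j,\,j\le k)$ and $\G_{-\infty}=\bigcap_k\G_k$. The two regularity
conditions are
\begin{equation}\label{reg1}
\E(X_0|\G_{-\infty})=0\quad\text{a.s.}
\end{equation}
and
\begin{equation}\label{reg2}
\E(X_0X_k|\G_{-\infty})=r_k\quad\text{a.s., for all }k\in\mathbb{Z}.
\end{equation}
Under \eqref{reg1} the sequence has no deterministic part in its Wold
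decomposition. Hence it has a spectral density (see Section 5.7 in Brockwell and
Davis (1991)), that is, an integrable $f\ge0$ with
$r_k=\int_{-\pi}^{\pi}e^{\mathrm{i}k\lambda}f(\lambda)\,d\lambda$.

Given independent copies $(X_{ij})_{j\in\mathbb{Z}}$, $1\le i\le N$, of the
sequence, and $p=p(N)$, set
\[
\mathcal{X}=(X_{ij})_{i\le N,\,j\le p},\qquad
\bx_i=(X_{i1},\dots,X_{ip})^T,\qquad
\B_N=\frac1N\mathcal{X}^T\mathcal{X}=\frac1N\sum_{i=1}^N\bx_i\bx_i^T .
\]

\begin{theorem}[Merlev\`ede and Peligrad]\label{main}
Suppose that \eqref{reg1} and \eqref{reg2} hold and that
$p/N\to c\in(0,\infty)$. Then $d(F^{\B_N},F)\to0$ almost surely, for a nonrandom
probability distribution $F$. If $S$ is the Stieltjes transform of $F$ and
$z\in\mathbb{C}^+$, then $\uS=-(1-c)/z+cS(z)$ is the unique solution in
$\mathbb{C}^+$ of
\begin{equation}\label{limit}
z=-\frac1{\uS}+\frac{c}{2\pi}\int_{-\pi}^{\pi}
\frac{d\lambda}{\uS+(2\pi f(\lambda))^{-1}}\,.
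\end{equation}
The integrand is understood to be $0$ where $f$ vanishes.
\end{theorem}

\section{A technical result for quadratic forms}

Let $\bx=(X_1,\dots,X_p)^T$ and $\Gamma=\E(\bx\bx^T)=(r_{j-k})_{j,k\le p}$. Let
$\mathcal{A}_p$ be the set of nonrandom real symmetric $p\times p$ matrices of
norm at most $1$. The next statement does not require \eqref{reg2}.

\begin{theorem}\label{quad}
If \eqref{reg1} holds, then, as $p\to\infty$,
\[
\sup_{A\in\mathcal{A}_p}
\E\big|\bx^TA\bx-\E(\bx^TA\bx\,|\,\G_{-\infty})\big|=o(p).
\]
\end{theorem}

Condition \eqref{reg2} serves only to identify the centering. By stationarity it
gives $\E(\bx\bx^T|\G_{-\infty})=\Gamma$. Thus, under the hypotheses of Theorem
\ref{main},
\begin{equation}\label{omega}
\omega_p:=\sup_{A\in\mathcal{A}_p}\E\big|\bx^TA\bx-\Tr(\Gamma A)\big|=o(p).
\end{equation}

\section{Examples}

1. \textbf{Functions of i.i.d.\ variables.} Suppose that
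$X_k=\psi(\xi_k,\xi_{k-1},\dots)$ is centered and in $\mathbb{L}^2$, with
$(\xi_k)$ i.i.d. By the zero-one law, \eqref{reg1} and \eqref{reg2} hold. This
covers the fractionally integrated sequences with
$2\pi f(\lambda)=|1-e^{\mathrm{i}\lambda}|^{-\alpha}$, $0<\alpha<1$. For
$\alpha\ge1/2$ this density is not square integrable, and the proof below treats
it in the same way as a bounded one.

\medskip\noindent
2. \textbf{A random scale.} Let $X_k=V\xi_k$, where the $\xi_k$ are independent
symmetric signs and $V>0$ is a nonconstant variable in $\mathbb{L}^2$ independent
of them. Then \eqref{reg1} holds, while $\bx^T\bx=pV^2$. So, in the absence of
\eqref{reg2}, the conditional mean in Theorem \ref{quad} cannot be replaced by the
mean.

\section{Proofs}

\subsection{Preparatory materials}

Besides Helly's selection theorem and the identity theorem for holomorphic
functions, we use three standard facts.
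\begin{itemize}
\item \emph{Reverse martingale convergence.} If $U\in\mathbb{L}^2$, then
$\E(U|\G_{-n})\to\E(U|\G_{-\infty})$ in $\mathbb{L}^2$.
\item \emph{The inequality of McDiarmid (1989).} Let $U$ be a function of $N$
independent random vectors that changes by at most $1/N$ when one of them is
changed. Then $\mathbb{P}(|U-\E U|\ge\varepsilon)\le2e^{-2N\varepsilon^2}$.
\item \emph{Fej\'er's theorem.} The Fej\'er means of an integrable function on
$[-\pi,\pi]$ converge to it in $L^1$.
\end{itemize}

Write $\av{h}=\frac1{2\pi}\int_{-\pi}^{\pi}h(\lambda)\,d\lambda$ and $g=2\pi f$.
The Fej\'er means of $g$ are
$g_p(\lambda)=p^{-1}\sum_{k,\ell=1}^pr_{k-\ell}\,e^{\mathrm{i}(k-\ell)\lambda}$.
The following lemma is the part of Szeg\H{o}'s limit theorem that we need. Its
proof is the two-sided convexity bound of Berezin (1972) and Lieb (1973).

\begin{lemma}\label{szego}
If $\varphi$ is convex and $L$-Lipschitz on $[0,\infty)$, then
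$\big|p^{-1}\Tr\varphi(\Gamma)-\av{\varphi(g)}\big|\le L\av{|g_p-g|}$.
\end{lemma}

\noindent\textbf{Proof.} Let $v_1,\dots,v_p$ be real orthonormal eigenvectors of
$\Gamma$, with eigenvalues $\gamma_1,\dots,\gamma_p$, and put
$\rho_j(\lambda)=|\sum_kv_{jk}e^{\mathrm{i}k\lambda}|^2$. Expanding the squares
gives
\[
\av{\rho_j}=1,\qquad \av{g\rho_j}=\gamma_j,\qquad
\frac1p\sum_j\rho_j=1,\qquad \frac1p\sum_j\gamma_j\rho_j=g_p .
\]
Jensen's inequality, applied first in $j$ and then in $\lambda$, yields
\[
\av{\varphi(g_p)}\le\frac1p\sum_j\varphi(\gamma_j)
\le\frac1p\sum_j\av{\varphi(g)\rho_j}=\av{\varphi(g)} .
\]
The two ends differ by at most $L\av{|g_p-g|}$. \fin

\subsection{Proof of Theorem \ref{quad}}

Write $\E_k=\E(\cdot\,|\G_k)$ for $k\in\mathbb{Z}\cup\{-\infty\}$. Fix an integer
$m\ge1$ and set
\[
X_k'=X_k\mathbf{1}_{\{|X_k|\le m\}},\qquad Y_k=X_k'-\E_{k-m}X_k',\qquad
\by=(Y_1,\dots,Y_p)^T .
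\]
The sequence $(X_k,Y_k)$ is stationary, $Y_k$ is $\G_k$-measurable, and
\begin{equation}\label{Y}
|Y_k|\le2m,\qquad \E_{k-m}Y_k=0 .
\end{equation}
We have $X_0-Y_0=(\mathrm{Id}-\E_{-m})(X_0-X_0')+\E_{-m}X_0$. By \eqref{reg1} and
reverse martingale convergence, $\varepsilon_m:=\|X_0-Y_0\|_2\to0$ as
$m\to\infty$. For $A\in\mathcal{A}_p$,
\[
\E|\bx^TA\bx-\by^TA\by|=\E|(\bx-\by)^TA(\bx+\by)|
\le p\,\varepsilon_m(2\|X_0\|_2+\varepsilon_m).
\]
Since $\E_{-\infty}$ is a contraction of $\mathbb{L}^1$, it is enough to prove the
theorem with $\by$ in place of $\bx$, for each fixed $m$.

With $A=(a_{kj})$, write
\[
\by^TA\by-\E_{-\infty}(\by^TA\by)=\sum_{k=1}^pZ_k,\qquad
Z_k=W_k-\E_{-\infty}W_k,\qquad
W_k=Y_k\Big(a_{kk}Y_k+2\sum_{1\le j<k}a_{kj}Y_j\Big).
\]
Each $Z_k$ is $\G_k$-measurable. By \eqref{Y}, the $Y_j$ are bounded, and
$\E(Y_iY_j)=0$ when $|i-j|\ge m$. Since also $\sum_ja_{kj}^2\le1$, we get
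$\|Z_k\|_2\le\|W_k\|_2\le C$, where $C$ depends only on $m$.

Now let $n\ge m$. By \eqref{Y} again, both $\E_{k-n}$ and $\E_{-\infty}$
annihilate the terms $Y_kY_j$ of $W_k$ with $j\le k-m$. At most $m$ terms remain,
with coefficients bounded by $2$ in absolute value. Hence, by stationarity,
\[
\|\E_{k-n}Z_k\|_2\le\delta_n:=2\sum_{h=0}^{m-1}
\big\|(\E_{-n}-\E_{-\infty})(Y_0Y_{-h})\big\|_2 .
\]
The numbers $\delta_n$ do not depend on $k$, $p$ or $A$, and they tend to $0$ by
reverse martingale convergence. For $m\le n<k$ we have
$|\E(Z_{k-n}Z_k)|=|\E(Z_{k-n}\E_{k-n}Z_k)|\le C\delta_n$. Therefore
\[
\E\Big(\sum_{k=1}^pZ_k\Big)^2\le2p\Big(mC^2+C\sum_{n=m}^{p}\delta_n\Big)=o(p^2),
\]
uniformly in $A\in\mathcal{A}_p$. \fin

\subsection{Proof of Theorem \ref{main}}

In Steps 1--3 we fix $t>0$. Define
\[
R=(\B_N+tI)^{-1},\qquad R_i=(\B_N-N^{-1}\bx_i\bx_i^T+tI)^{-1},\qquad
\beta_i=\frac1{1+N^{-1}\bx_i^TR_i\bx_i}\in(0,1].
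\]
Put $\bar\beta=N^{-1}\sum_i\beta_i$ and $b_N=\E\bar\beta=\E\beta_1$. Note that
$R_i$ is independent of $\bx_i$.

\medskip\noindent\textbf{Step 1: Resolvent identities.}

We have $0\le R\le R_i\le t^{-1}I$ in the order of symmetric matrices, and
$R_i-R=N^{-1}R_i\bx_i\bx_i^TR$ has rank at most one. Thus, for every matrix $M$,
\begin{equation}\label{rank}
|\Tr(M(R_i-R))|\le\|M\|/t .
\end{equation}
Multiplying the formula for $R_i-R$ on the left by $\bx_i^T$ gives
$\bx_i^TR=\beta_i\bx_i^TR_i$. Hence
\begin{equation}\label{res}
I-tR=\B_NR=\frac1N\sum_{i=1}^N\beta_i\,\bx_i\bx_i^TR_i .
\end{equation}
Since $N^{-1}\beta_i\bx_i^TR_i\bx_i=1-\beta_i$, the trace of this identity reads
\begin{equation}\label{trace}
p-t\Tr R=N(1-\bar\beta).
\end{equation}
Whatever the value of $\bx_i$, the number $\Tr R$ lies in
$[\Tr R_i-1/t,\Tr R_i]$. By \eqref{trace}, changing one row therefore changes
$\bar\beta$ by at most $1/N$. McDiarmid's inequality and the Borel--Cantelli lemma
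give
\begin{equation}\label{conc}
\bar\beta-b_N\to0\quad\text{almost surely and in }\mathbb{L}^1 .
\end{equation}

\noindent\textbf{Step 2: Concentration of $\beta_1$.}

All the $\beta_i$ are close to the same variable,
$\beta=(1+N^{-1}\Tr(\Gamma R))^{-1}$. Indeed, $s\mapsto1/(1+s)$ is $1$-Lipschitz
on $[0,\infty)$. Applying \eqref{omega} conditionally on $R_i$, and then
\eqref{rank}, we obtain
\[
\E|\beta_i-\beta|\le\frac1N\E\big|\bx_i^TR_i\bx_i-\Tr(\Gamma R_i)\big|
+\frac1N\E\big|\Tr(\Gamma(R_i-R))\big|\le\frac{\omega_p+\|\Gamma\|}{Nt}\,.
\]
By the Riemann--Lebesgue lemma $r_k\to0$, so
$\|\Gamma\|\le\sum_{|k|<p}|r_k|=o(p)$ and the right side tends to $0$. Averaging
over $i$ gives $\E|\bar\beta-\beta|\to0$. Together with \eqref{conc}, this shows
that
\begin{equation}\label{beta}
\E|\beta_1-b_N|\to0 .
\end{equation}

\noindent\textbf{Step 3: The limit of $b_N$.}

Let $Q=(b_N\Gamma+tI)^{-1}$. This matrix is nonrandom, $\|Q\|\le1/t$, and
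$b_NQ\Gamma=I-tQ$ has norm at most $1$. Multiply \eqref{res} on the right by $Q$,
and take traces and expectations:
\begin{equation}\label{test}
\Tr Q-t\,\E\Tr(RQ)=\E\big(\beta_1\,\bx_1^TR_1Q\bx_1\big).
\end{equation}
Replacing $\beta_1$ by $b_N$ changes the right side by at most
\[
t^{-2}\,\E\big(|\beta_1-b_N|\,|\bx_1|^2\big)
\le t^{-2}\big(p\,r_0\,\E|\beta_1-b_N|+\omega_p\big)=o(p).
\]
Here we used $|\beta_1-b_N|\le1$, \eqref{omega} with $A=I$, and \eqref{beta}. By
independence and \eqref{rank},
\[
b_N\,\E\big(\bx_1^TR_1Q\bx_1\big)=\E\Tr\big(R_1(I-tQ)\big)
=\E\Tr R-t\,\E\Tr(RQ)+O(1).
\]
The terms $\E\Tr(RQ)$ cancel in \eqref{test}, which leaves $\E\Tr R=\Tr Q+o(p)$.

Insert this in the expectation of \eqref{trace}. Then apply Lemma \ref{szego} to
$\varphi(s)=t/(b_Ns+t)$, which is convex and $(1/t)$-Lipschitz. By Fej\'er's
theorem,
\[
1-b_N=\frac pN\Big(1-\frac tp\Tr Q\Big)+o(1)
=c\av{\frac{b_Ng}{b_Ng+t}}+o(1).
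\]
In other words $H_t(b_N)\to0$, where
\[
H_t(b)=b-1+c\av{\frac{bg}{bg+t}},\qquad 0\le b\le1 .
\]
The function $H_t$ is continuous and strictly increasing, with $H_t(0)=-1$ and
$H_t(1)\ge0$. It therefore has a single zero $b(t)\in(0,1]$, and $b_N\to b(t)$.
The relation $H_t(b(t))=0$ also gives $0\le1-b(t)\le c\,r_0/t$.

\medskip\noindent\textbf{Step 4: Convergence of the spectral distribution.}

By \eqref{trace}, \eqref{conc} and Step 3, with probability one, for all rational
$t>0$,
\[
\int\frac{t}{s+t}\,dF^{\B_N}(s)=\frac tp\Tr R\longrightarrow1-\frac{1-b(t)}{c}\,.
\]
Fix an outcome in this event, and let $F$ be a vague limit of a subsequence of
$(F^{\B_N})$. The integrand vanishes at infinity, so the Stieltjes transform $S$
of $F$ satisfies
\begin{equation}\label{values}
tS(-t)=1-\frac{1-b(t)}{c}\quad\text{for all rational }t>0 .
\end{equation}
Letting $t\to\infty$ shows that $F$ has mass $1$. By the identity theorem,
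\eqref{values} determines $S$ on $D$, so $F$ depends neither on the subsequence
nor on the outcome. Helly's theorem now gives $d(F^{\B_N},F)\to0$ almost surely.

\medskip\noindent\textbf{Step 5: End of the proof.}

The spectral distribution of $N^{-1}\mathcal{X}\mathcal{X}^T$ is
$(1-p/N)\delta_0+(p/N)F^{\B_N}$. Its weak limit $(1-c)\delta_0+cF$ is therefore a
probability measure on $[0,\infty)$, with Stieltjes transform $\uS$. It follows
that $\uS$ maps $\mathbb{C}^+$ into itself and $D$ into
$\mathbb{C}\setminus(-\infty,0]$. On the latter set the function
\[
\Phi(w)=-\frac1w+c\av{\frac1{w+1/g}}
\]
is holomorphic, since $|w+1/g|\ge\operatorname{dist}(w,(-\infty,0])$.

For rational $t>0$, relation \eqref{values} says that $\uS(-t)=b(t)/t$. Dividing
$H_t(b(t))=0$ by $b(t)/t$ gives $\Phi(\uS(-t))=-t$. By the identity theorem,
$\Phi(\uS(z))=z$ throughout $D$. This is \eqref{limit}.

For uniqueness, suppose that $\Phi(w_1)=\Phi(w_2)=z$ with
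$w_1,w_2,z\in\mathbb{C}^+$, and put $u_j=1/(w_j+1/g)$. Then
\[
0<\im z=\im w_j\,\Big(\frac1{|w_j|^2}-c\av{|u_j|^2}\Big),\qquad
0=(w_1-w_2)\Big(\frac1{w_1w_2}-c\av{u_1u_2}\Big).
\]
The first relation and the Cauchy--Schwarz inequality give
$c\,|\av{u_1u_2}|<1/|w_1w_2|$. The second then forces $w_1=w_2$. \fin

\end{document}
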